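\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Displacing Magnetic Energy Levels\\ in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The zero section of a cotangent bundle cannot be moved off itself by a Hamiltonian
isotopy. A magnetic field changes this. Polterovich, and Laudenbach and Sikorav,
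found that as soon as the field is non-zero only the Euler characteristic stands in
the way, so that the low energy levels of a charged particle on a closed $3$-manifold
can always be displaced. Cieliebak, Frauenfelder and Paternain later proposed that
this should continue exactly up to Ma\~n\'e's critical value $c$. In particular, when
$c$ is infinite, every energy level should be displaceable. Merry showed that
displacement is impossible above $c$. Below $c$ the published results cover only the
bottom of the energy range and some homogeneous examples.

In this paper we study the question in dimension three. We prove the prediction for
every closed oriented $3$-manifold and every field for which $c$ is infinite, and show
that these are precisely the fields with non-zero flux through some embedded sphere or
torus. The construction is elementary. A compact set can be displaced as soon as one
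embedded disc carries enough flux in comparison with the length of its boundary, and
such discs are produced by wrapping a large disc many times round a surface and lifting
its sheets apart.

The same method displaces all levels below the critical value of the motion constrained
to any embedded surface. It does not settle the whole problem when $c$ is finite,
because the closed curves which detect $c$ may be knotted. We overcome this last
difficulty only on $S^1\times S^2$, and there only after passing to a finite cover.

\section{The Main Results}

Let $M$ be a closed connected oriented $3$-manifold, with a Riemannian metric and a
closed $2$-form $\si$. We give $\pi:T^*M\to M$ the symplectic form
$$
\om_\si=d(p\,dq)+\pi^*\si .
$$
A compact set $K\subset T^*M$ is {\bf displaceable} if $\phi(K)\cap K=\emptyset$ for
some compactly supported Hamiltonian diffeomorphism $\phi$ of $(T^*M,\om_\si)$.

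Let $H:T^*M\to\R$ be a Tonelli Hamiltonian, that is, one which is fibrewise superlinear
with positive definite fibrewise Hessian, and let $L$ be its Lagrangian. The main
examples are the mechanical ones, $H=\frac12|p|^2+U(q)$. {\bf Ma\~n\'e's critical
value} is
$$
c=\inf_\theta\ \sup_{q\in\widetilde M}H(q,-\theta_q),
$$
where $\theta$ runs over the primitives of the lift of $\si$ to the universal cover
$\widetilde M$. It is finite exactly when there is a bounded primitive. In that case, by
\cite{CIPP,FM}, $c$ is the least $k$ such that
\begin{equation}\label{action}
\int_0^T\big(L(\ga,\dot\ga)+k+\theta(\dot\ga)\big)\,dt\ \ge\ 0
\end{equation}
for all $T>0$ and all smooth closed curves $\ga:\R/T\Z\to\widetilde M$. These
definitions and facts apply to closed manifolds of any dimension.

One of the ``paradigms'' proposed in \cite{CFP} is that the levels $H^{-1}(k)$ with
$k<c$ are displaceable whenever the Euler characteristic vanishes, as it does here. Our
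main result is:

\begin{theorem}\label{main}
The following are equivalent.

\smallskip
\noindent (i) Every compact subset of $(T^*M,\om_\si)$ is displaceable.

\noindent (ii) The lift of $\si$ to $\widetilde M$ has no bounded primitive, that is,
$c=\infty$.

\noindent (iii) There is an embedded sphere or torus $S\subset M$ with $\int_S\si\ne0$.
\end{theorem}

\begin{cor}
Suppose that $H_2(M;\R)$ is spanned by embedded spheres and tori, as it is for $T^3$,
for $S^1\times S^2$, and for every circle bundle of non-zero Euler number over a closed
oriented surface. Then for every non-exact $\si$, all compact subsets of
$(T^*M,\om_\si)$ are displaceable.
\end{cor}

We have two results for finite $c$. Given a closed connected oriented surface
$S\subset M$, let $c_S$ be Ma\~n\'e's critical value for the Lagrangian $L|_{TS}$ and
the form $\si|_S$. Thus $c_S\le c$.

\begin{theorem}\label{surf}
If $k<c_S$ for some embedded surface $S$, then $\{H\le k\}$ is displaceable.
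\end{theorem}

\begin{theorem}\label{bulb}
Let $M=S^1\times S^2$, with any $\si$ and any Tonelli Hamiltonian $H$. The lift of
$\{H\le k\}$ to some finite cover of $M$ is displaceable if and only if $k<c$.
\end{theorem}

The first two theorems are deduced from a criterion which requires no convexity. Let
$K\subset T^*M$ be compact, write $K_q=K\cap T_q^*M$, and let $\ga:\R/\Z\to M$ be a
smooth loop. We call a continuous function $a:\R/\Z\to\R$ {\bf admissible} for $\ga$ if
$$
p(\dot\ga(t))<a(t)\qquad\mbox{for all }t\mbox{ and all }p\in K_{\ga(t)},
$$
and we put $\ell_K(\ga)=\inf\int_0^1a\,dt$, the infimum being taken over admissible
$a$. This depends only on the oriented curve. We will use three simple properties.

\medskip
$\bullet$ Since $K$ is compact, a function which is admissible for $\ga$ is admissible
for all loops $C^1$-close to $\ga$.

$\bullet$ If $K\subset\{|p|\le R\}$, then $\ell_K(\ga)\le R\,{\rm length}(\ga)$.

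$\bullet$ If $K=\{H\le k\}$, then $\ell_K(\ga)\le\int_0^T(L(\ga,\dot\ga)+k)\,dt$ for
every parametrization of $\ga$, by Fenchel's inequality.

\medskip
\noindent A smooth map $u:D\to M$ of the closed disc is {\bf negative} for $K$ if
$$
\ell_K(u|_{\p D})+\int_Du^*\si<0 .
$$
By the first property, this condition on $u$ is $C^1$-open.

\begin{theorem}\label{disc}
If some embedding $u:D\to M$ is negative for $K$, then $K$ is displaceable.
\end{theorem}

\begin{remark}\rm {\bf (i)} For $H=\frac12|p|^2$, Theorem~\ref{disc} says that
$\{H\le k\}$ is displaceable as soon as
$$
\sqrt{2k}\ {\rm length}(\p D)<\Big|\int_D\si\Big|
$$
for one embedded disc $D$. When $\si\neq0$ this holds for small $k$, which is the case
known from \cite{LS,POL}; see also \cite{SCH}. If $\pi(K)\ne M$, any embedded disc whose
boundary leaves $\pi(K)$ is negative, because $\ell_K$ is then $-\infty$. This is the
case treated in \cite[Proposition 8.2]{CON} and \cite[\S6]{AB}. The larger sets which
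have been displaced before occur in homogeneous examples, such as those of \cite{CFP}.
When $\si$ does not vanish on $\pi_2(M)$, the vanishing theorem for symplectic
cohomology in \cite{GM} is a Floer-theoretic counterpart of Theorem~\ref{main}.

\smallskip
\noindent {\bf (ii)} Merry \cite{MER} proved that if $\si$ has a bounded primitive on
$\widetilde M$ and $H$ is mechanical, then $H^{-1}(k)$ is not displaceable for $k>c$.
For such $H$, therefore, the threshold is exactly $c$ whenever $c_S=c$ for some $S$.
This happens, for instance, for product systems on $S\times S^1$. It is also exactly $c$
whenever equality holds in (\ref{action}), with $k=c$, for a curve whose projection
bounds an embedded disc in $M$, since that disc is negative for every $k<c$.

\smallskip
\noindent {\bf (iii)} For every $k<c<\infty$, (\ref{action}) provides a negative map of
a disc. Its boundary may be a knot which bounds no embedded disc, and then
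Theorem~\ref{disc} does not apply. We do not know whether $\{H\le k\}$ is always
displaceable in this situation, even when $M=S^3$.

\smallskip
\noindent {\bf (iv)} The idea of displacing by means of a function which increases along
a vector field, and of finding this function from the invariant measures of the field,
comes from Sullivan \cite{SUL} and from \cite{LS,POL}. There the set to be displaced is
a submanifold. To handle a thick set we use Wilson's plug \cite{WIL} to confine all
recurrence to two trivial knots, which we place along the negative disc for one copy of
the set and shrink to almost nothing for the other. \QED
\end{remark}

\section{Separating two sets by a vector field}

We will need only two kinds of Hamiltonian maps. The first is the shift
$(q,p)\mapsto(q,p+df_q)$, which is generated, up to sign, by $f\circ\pi$. The second is
the cotangent lift of an isotopy of $M$ generated by vector fields $Y_t$ supported where
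$\si$ vanishes. It is generated, up to sign, by the functions $p(Y_t)$. Both flows are
complete, so a cut-off makes them compactly supported without changing their effect on a
given compact set.

We will also use the fact that, for any $1$-form $\beta$ on $M$, the map
\begin{equation}\label{gauge}
(T^*M,\om_\si)\to(T^*M,\om_{\si-d\beta}),\qquad (q,p)\mapsto(q,p+\beta_q),
\end{equation}
is a symplectomorphism. It increases $\ell_K(\ga)$ by $\int_\ga\beta$, and so preserves
the negativity of discs.

\begin{lemma}\label{sep}
Let $K,K'\subset T^*M$ be compact and let $X$ be a vector field on $M$ with flow
$\varphi_t$. Suppose that all recurrent points of $X$ lie in a compact invariant set $A$
on which $\varphi_1$ is the identity. Suppose also that there is a continuous function
$b:A\to\R$ such that, for all $q\in A$,
$$
\int_0^1b(\varphi_tq)\,dt<0\qquad\mbox{and}\qquad
p(X)-p'(X)<b(q)\quad\mbox{for }p\in K_q,\ p'\in K'_q.
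$$
Then there is a smooth function $f$ on $M$ with $(K'+df)\cap K=\emptyset$.
\end{lemma}

\proof{} Let $G(q)$ be the maximum of $p(X)-p'(X)$ over $p\in K_q$ and $p'\in K'_q$,
with $G(q)=-\infty$ if one of these sets is empty. The function $G$ is upper
semicontinuous and bounded above. Hence any continuous extension of $b$ exceeds $G$ near
$A$. Patching such an extension with a large constant and smoothing, we obtain a smooth
function $g>G$ on $M$ whose average over every orbit in $A$ is negative.

By Poincar\'e's recurrence theorem, every invariant probability measure $\mu$ is carried
by $A$. Therefore
$$
\int g\,d\mu=\int_A\Big(\int_0^1g\circ\varphi_t\,dt\Big)d\mu<0 .
$$
It follows that for some $T>0$ the function $g_T=\frac1T\int_0^Tg\circ\varphi_t\,dt$ is
negative everywhere. For otherwise there would be arbitrarily long orbit segments on
which $g$ has non-negative average, and a weak limit of the normalized time measures on
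them would be an invariant measure with $\int g\,d\mu\ge0$.

Now put
$$
f=-\frac1T\int_0^T(T-t)\,g\circ\varphi_t\,dt .
$$
Integration by parts gives $df(X)=g-g_T>G$. Thus $(p'+df)(X)>p(X)$ for all $q\in M$,
$p\in K_q$ and $p'\in K_q'$, and so $p'+df\ne p$. \QED

\section{Displacement by a negative disc}

In this section we prove Theorem~\ref{disc}. We begin by constructing the vector field.
The first step is well known from the theory of flow-spines \cite{ISH}.

\begin{lemma}\label{section}
There are a nowhere vanishing vector field $X_0$ on $M$ and an embedded closed disc
$\Delta$ transverse to $X_0$, such that the orbit of every point meets $\Int\Delta$ at
some positive time.
\end{lemma}

\proof{} Since $\chi(M)=0$, a nowhere vanishing field $X_0$ exists. Take finitely many
flow boxes $E_j\times[0,3]$ and compact sets $E_j'\subset\Int E_j$ such that the sets
$E_j'\times[0,1]$ cover $M$. We choose disjoint transverse discs, box by box. For
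$x\in E_j'$ the segment $\{x\}\times[2,3]$ meets the discs already chosen in finitely
many points. Hence there is a small disc about $x$, at some level in $(2,3)$, which
misses them. Finitely many of these small discs have interiors whose projections cover
$E_j'$, and a slight change of their levels makes them disjoint. At the end, every
forward orbit meets the interior of one of the discs.

Any two of the discs can be merged as follows. Join them by an embedded arc which, near
its ends, runs radially in slight enlargements of these two discs, and which otherwise
misses all the discs. A generic such arc is nowhere tangent to $X_0$. Choose a vector
field along the arc which is everywhere independent of $X_0$ and the tangent vector, and
which is tangent to the enlarged discs near the ends. A thin band along the arc in this
direction is transverse to $X_0$, and can be taken to lie in the enlarged discs near its
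ends. After the corners are rounded, the band and the two discs form a single transverse
disc. Repeating this gives $\Delta$. \QED

\begin{prop}\label{flow}
Let $\ga_1,\ga_2:\R/\Z\to M$ be the boundaries of two disjoint embedded discs. There is
a vector field $X$ on $M$ whose recurrent points lie in two disjoint embedded compact
annuli
$$
A_i=\{\ga_{i,r}(t):\ t\in\R/\Z,\ r\in[1,3]\},\qquad i=1,2,
$$
where each $\ga_{i,r}$ is an orbit of period $1$. Moreover, all the $\ga_{i,r}$ may be
taken as $C^1$-close to $\ga_i$ as we please.
\end{prop}

\proof{} Take $X_0$ and $\Delta$ from Lemma~\ref{section}. Enlarge $\Delta$ slightly and
let the enlarged disc flow for a short time. After multiplying $X_0$ by a constant, we
obtain a flow box
$$
P=\{w\in\C:|w|\le4\}\times[-2,2]
$$
in which $X_0=\p_z$, where $z$ is the last coordinate. Since any disc in the interior of
another can be moved into a prescribed open subset, we may choose the coordinate $w$ so
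that
$$
\Delta\subset\{1<|w|<3\}\times\{-2\}.
$$

Write $w=re^{2\pi i\vartheta}$ and $A_\pm=\{1\le r\le3,\ z=\pm1\}$. Inside $P$, replace
$X_0$ by
$$
X=\beta(r,z)\,\p_z+\alpha(r,z)\,\p_\vartheta .
$$
Here $\beta\ge0$ is even in $z$ and vanishes exactly on $A_+\cup A_-$, while $\alpha$ is
odd in $z$ and equals $\pm1$ on $A_\pm$. We also require $(\alpha,\beta)=(0,1)$ near
$\p P$ and near the axis $r=0$.

Along an orbit in $P$, $r$ is constant and $z$ does not decrease. Hence the orbit either
leaves through the top of $P$ or converges to $A_+\cup A_-$. An orbit which enters at
$(w,-2)$ with $1\le|w|\le3$ converges to $A_-$. Any other entering orbit crosses $P$,
and it leaves at $(w,2)$ because the reflection $z\mapsto-z$ takes $X$ to $-X$.

Suppose that some forward orbit of $X$ did not converge to $A_+\cup A_-$. It would then
leave $P$ after each visit, and outside $P$ it would eventually follow a forward orbit
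of $X_0$. It would therefore reach $\Delta$ and be trapped, which is a contradiction.
Thus all recurrent points lie in $A_+\cup A_-$, where every orbit has period $1$.

The two parametrized orbits with $r=2$ bound disjoint horizontal discs. Any two
embeddings of a pair of $2$-discs in a connected $3$-manifold are ambient isotopic, so
there is a diffeomorphism $\tau$ of $M$ which takes these orbits to $\ga_1$ and $\ga_2$.
Let $\kappa_\eps$ be a diffeomorphism supported in $\Int P$ which acts on $A_\pm$ by
$r\mapsto2+\eps(r-2)$. For small $\eps$, the field $(\tau\circ\kappa_\eps)_*X$ has all
the required properties. \QED

\proof{ of Theorem~\ref{disc}} Let $B\subset M$ be an embedded closed ball which
contains $u(D)$ in its interior. Choose a $1$-form $\beta$ on $M$ with $d\beta=\si$ on
$B$. By applying (\ref{gauge}), we may assume that $\si=0$ on $B$. Then
$\ga=u|_{\p D}$ has an admissible function $a$ with
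$$
\int_0^1a\,dt=-2\eta<0 .
$$
Choose $R$ with $K\subset\{|p|\le R\}$.

Push $u$ off slightly to each side. This gives two disjoint embedded discs whose
boundaries $\ga_1,\ga_2$ are both $C^1$-close to $\ga$, with the same orientation. Apply
Proposition~\ref{flow} to them, and put $A=A_1\cup A_2$. We may arrange that
$A\subset\Int B$ and that $a$ is admissible for every $\ga_{i,r}$. In other words,
\begin{equation}\label{one}
p(X)<a(t)\qquad\mbox{for all }p\in K\mbox{ over }\ga_{i,r}(t).
\end{equation}

Next identify $B$ with the unit ball. There is an isotopy supported in $\Int B$ whose
time-one map $\psi$ is a very strong linear contraction on a concentric ball containing
$A$. We choose it so that $|d\psi(X)|\le\eta/R$ on $A$. The set
$$
K'=\{(q,\,p\circ d\psi_q):\ p\in K_{\psi(q)}\}
$$
is the image of $K$ under a Hamiltonian diffeomorphism of the second kind in \S2, and
\begin{equation}\label{two}
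|p'(X)|\le\eta\qquad\mbox{for all }p'\in K'\mbox{ over }A.
\end{equation}

By (\ref{one}) and (\ref{two}), Lemma~\ref{sep} applies with
$b(\ga_{i,r}(t))=a(t)+\eta$, a function whose average on each orbit is $-\eta$. Hence
$K'+df$ is disjoint from $K$ for some $f$. Since $K'+df$ is a Hamiltonian image of $K$,
the theorem follows. \QED

\section{Finding negative curves}

\subsection{Wrapping a disc round a surface}

A large disc in the universal cover of a surface $S\subset M$ projects to a disc which
overlaps itself many times. Its sheets can be lifted apart in an arbitrarily thin collar
of $S$, provided that we can decide consistently which sheet goes on top. That an
ordering of the fundamental group does this was observed by Farrell \cite{FAR}.

\begin{lemma}\label{wrap}
Let $S\subset M$ be a connected oriented embedded surface, closed or open, with
universal covering $\pr:\widetilde S\to S$. If $v:D\to\widetilde S$ is an embedding,
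then $\pr\circ v$ is a $C^\infty$-limit of embeddings $D\to M$.
\end{lemma}

\proof{} The deck group $\Gamma$ is trivial, free, or the fundamental group of a closed
oriented surface of positive genus. It therefore has a total order which is invariant
under right multiplication \cite{CR}. Order each fibre $\Gamma x$ of $\pr$ by declaring
that $gx<hx$ when $g<h$. By right invariance, this does not depend on the choice of $x$
in the fibre. In particular, the sheets over any evenly covered disc are totally
ordered.

Identify $D$ with $v(D)$. Cover $\pr(D)$ by finitely many evenly covered open discs
$V_j$, so small that only finitely many sheets over each $V_j$ meet $D$. Number these
sheets $1,2,\dots$ in increasing order. This defines a locally constant function $n_j$
on $D\cap\pr^{-1}(V_j)$. Take a partition of unity $\rho_j$ on a neighbourhood of
$\pr(D)$, subordinate to the $V_j$, and put
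$$
h=\sum_j(\rho_j\circ\pr)\,n_j .
$$
Then $h$ is smooth on $D$, and $h(y)\ge h(x)+1$ whenever $x<y$ are points of $D$ in the
same fibre.

A neighbourhood of $\pr(D)$ in $S$ has a collar in $M$. In this collar, and for small
$\eps>0$, the map $x\mapsto(\pr(x),\eps h(x))$ is an injective immersion. It converges
to $\pr\circ v$ as $\eps\to0$. \QED

Since negativity is an open condition, Theorem~\ref{disc} now gives:

\begin{cor}\label{cover}
Let $K$ be compact. If there is an embedding $v:D\to\widetilde S$ such that $\pr\circ v$
is negative for $K$, then $K$ is displaceable.
\end{cor}

\subsection{Proofs of Theorems~\ref{main} and~\ref{surf}}

\proof{ of Theorem~\ref{main}} {\it (iii) implies (i).} Let $K\subset\{|p|\le R\}$. We
are free to reverse the orientation of a disc, so by Corollary~\ref{cover} it is enough
to find a surface, and a disc in its universal cover, whose flux exceeds in absolute
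value $R$ times the length of its boundary.

Suppose first that $S=\R^2/\Z^2$ is a torus with flux $\Phi\ne0$. Then $\si|_S$ is
cohomologous to $\Phi\,dx\wedge dy$. The round disc of radius $N$ in $\R^2$ has flux
$\pi N^2\Phi+O(N)$ and boundary length $O(N)$, so it will do for large $N$.

Suppose next that $S$ is a sphere with non-zero flux. Removing two small discs, we
obtain an annulus $\R/\Z\times[0,1]$ whose flux $\Phi$ and total boundary length
$\lambda$ satisfy $|\Phi|>R\lambda$. We use a slightly larger open annulus as our
surface. In its universal cover, the rectangle $[0,N]\times[0,1]$ with rounded corners
has flux $N\Phi+O(1)$ and boundary length $N\lambda+O(1)$. Again this suffices for large
$N$.

\smallskip
{\it (i) implies (ii).} If there were a bounded primitive, the high levels of
$\frac12|p|^2$ would be non-displaceable, by Merry's theorem quoted in \S1.

\smallskip
{\it (ii) implies (iii).} Suppose that $\si$ integrates to zero over every embedded
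sphere and torus. By \cite[Theorem 1]{THU}, the null space of the Thurston seminorm on
$H_2(M;\R)$ is spanned by the classes of such surfaces. By \cite[Corollary 6.18]{GAB},
the simplicial seminorm $\|\cdot\|$ is twice the Thurston seminorm. Thus the functional
$[\si]$ vanishes on the null space of $\|\cdot\|$. Since $H_2(M;\R)$ has finite
dimension, there is a constant $C$ with $|\langle[\si],z\rangle|\le C\|z\|$ for all $z$.
The Hahn--Banach theorem now gives a bounded singular cocycle representing $[\si]$.
Finally, on a closed manifold a closed $2$-form whose class is represented by a bounded
cocycle has a bounded primitive on the universal cover. This observation of Gromov is
proved in \cite[\S2]{KED}. Hence (ii) fails. \QED

\proof{ of Theorem~\ref{surf}} A closed $2$-form on $S$ has a bounded primitive on
$\widetilde S$ if it is exact or if $S$ has genus at least two. So if $c_S=\infty$, then
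$S$ is a sphere or torus with non-zero flux, and Theorem~\ref{main} applies.

Otherwise, since $k<c_S$, there is a smooth closed curve in $\widetilde S$ for which the
integral in (\ref{action}) is negative. We call this integral its action. After a
$C^1$-small perturbation, the curve is immersed and its only multiple points are
finitely many transverse double points. At a double point it splits into two piecewise
smooth closed curves. Each has fewer double points, and their actions add up to the
original one, so one of them has negative action. Repeating this, we reach a simple
closed curve of negative action. Rounding its corners changes the action as little as we
wish, and so we obtain a smooth simple closed curve $\ga$ of negative action.

As $\widetilde S$ is a plane or a sphere, $\ga$ is the oriented boundary of an embedded
disc $v$. With $K=\{H\le k\}$, Fenchel's inequality and Stokes' theorem give
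$$
\ell_K(\pr\circ\ga)+\int_D(\pr\circ v)^*\si\ \le\
\int_0^T\big(L(\ga,\dot\ga)+k+\theta(\dot\ga)\big)\,dt\ <\ 0 .
$$
The result follows from Corollary~\ref{cover}. \QED

\subsection{Knotted curves in $S^1\times S^2$}

On $S^1\times S^2$ we can do without discs. We use instead the classical light bulb
theorem, recalled in the introduction to \cite{GAB2}: a knot in $S^1\times S^2$ which
meets a sphere $\{s\}\times S^2$ transversally in exactly one point is isotopic to
$S^1\times\{x\}$.

\medskip
\proof{ of Theorem~\ref{bulb}} If $\si$ is not exact, then $c=\infty$ and
Theorem~\ref{main} applies. If it is exact, (\ref{gauge}) allows us to assume that
$\si=0$.

Let $k<c$. There is a closed curve $\ga$ in $\R\times S^2$ with
$\int(L+k)\,dt=-\eps<0$. Choose an integer $m$ so large that the projection of $\ga$ to
$$
M'=(\R/m\Z)\times S^2
$$
misses some sphere $\Sigma=\{s\}\times S^2$. Give $M'$ the product metric, let
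$K\subset T^*M'$ be the lift of $\{H\le k\}$, and choose $R$ with
$K\subset\{|p|\le R\}$. Let $\alpha(t)=(mt,x)$, $t\in\R/\Z$, be a circle through a point
of $\ga$.

Consider the loop which runs once round $\alpha$ and $N$ times round $\ga$. Its action
is $C-N\eps$, where $C$ does not depend on $N$, and it meets $\Sigma$ transversally in
one point. For large $N$, smoothing and a small perturbation therefore produce a knot
$\delta:\R/\Z\to M'$ which still meets $\Sigma$ transversally in one point and has an
admissible function $a$ with
$$
\int_0^1a\,dt<-Rm .
$$
The knot $\delta$ is homologous to $\alpha$. By the light bulb theorem, there is a
diffeomorphism $\psi$ isotopic to the identity with $\psi\circ\alpha=\delta$.

Let $Y$ be the gradient of a function on $S^2$ with exactly two critical points
$x_1,x_2$, both very close to $x$. Put $X_0=m\,\p_s+Y$ and $X=\psi_*X_0$. The recurrent
set $A$ of $X$ consists of the two orbits $\delta_i(t)=\psi(mt,x_i)$. These are
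$C^1$-close to $\delta$, so $a$ is admissible for both. Let $K'$ be the image of $K$
under the cotangent lift of $\psi$, which is Hamiltonian because $\si=0$. Every
$p'\in K'$ over $A$ satisfies $|p'(X)|\le Rm$, since $|X_0|=m$ on $\psi^{-1}(A)$. Hence
Lemma~\ref{sep} applies on $M'$ with $b(\delta_i(t))=a(t)+Rm$, and $K$ is displaceable.

Conversely, let $k>c$. Because $\pi_1(M)=\Z$ is amenable, $c$ equals the infimum of
$\max_MH(q,\theta_q)$ over closed $1$-forms $\theta$ on $M$ itself \cite{FM}. So
$\{H\le k\}$ contains the graph of a closed $1$-form, and the same is true in every
finite cover. By \cite{GR}, such a graph is not displaceable. Finally, a map which
displaced the lift of $\{H\le c\}$ would also displace the lift of $\{H\le k\}$ for $k$
slightly larger than $c$, which we have just excluded. \QED

\end{document}
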